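\documentclass[11pt]{article}
\usepackage{palatino}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\df}{{\sf def}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\Bx}{\hfill\ensuremath{\Box}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{Bipartite Graphs Without the $2$-Pebbling Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pebbling move takes two pebbles off a vertex and puts one on an adjacent
vertex. The pebbling number $\pi(G)$ is the least number of pebbles that,
however they are placed, can reach every vertex of $G$. The graph has the
$2$-pebbling property if two pebbles can reach every vertex whenever the
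number of pebbles plus the number of occupied vertices exceeds $2\pi(G)$.

We disprove the 1995 conjecture of Pachter, Snevily, and Voxman that every
bipartite graph has this property. Graphs of diameter at most two are known
to have it. For every $d\ge 3$ we construct infinitely many bipartite
counterexamples of diameter $d$, and we find their pebbling numbers exactly.
The smallest of them has ten vertices.

We also show that the failure has the largest possible order of magnitude:
the conjecture remains false when $2\pi(G)$ is replaced by
$(17/8-\epsilon)\pi(G)$, whereas $3\pi(G)$ suffices for every graph.
Finally, we give bipartite counterexamples of diameter $d$ and connectivity
$\Omega(2^d/d)$.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a connected graph on $n$ vertices. A \emph{distribution}
$D$ puts a nonnegative integer number $D(v)$ of pebbles on each vertex $v$.
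We write $D(X)$ for the number of pebbles on a set $X$ of vertices, and $|D|$
for the total. A vertex is \emph{occupied} if it has a pebble, \emph{empty}
if it has none, and \emph{odd} if $D(v)$ is odd. The number of occupied
vertices is $q(D)$. We let $o(X)$ be the number of odd vertices in $X$ and
call $p(X)=\sum_{v\in X}\lfloor D(v)/2\rfloor$ the number of \emph{pairs} on
$X$, so that $D(X)=2p(X)+o(X)$.

\medskip\noindent
\textbf{Definitions}: A \emph{pebbling move} removes a pair from a vertex and
adds one pebble to a neighbor. A vertex $\br$, called the \emph{root}, is
\emph{reachable} from $D$ if some sequence of moves, possibly empty, leaves a
pebble on $\br$. Such a sequence is a \emph{solution}, and its \emph{cost} is
the number of moves plus one. We call $D$ \emph{$t$-fold solvable} if $t$
pebbles can be brought to any prescribed root. The \emph{pebbling number}
$\pi(G)$ is the least $k$ such that every distribution of at least $k$
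pebbles is $1$-fold solvable.

\medskip
One pebble on every vertex but the root shows that $\pi(G)\ge n$. If $v$
holds a pair and every interior vertex of some path from $v$ to $x$ is
occupied, then a pebble can be moved along the path to $x$. We say that it
\emph{slides} to $x$.

Clearly $2\pi(G)$ pebbles are always $2$-fold solvable. Chung's
proof~\cite{Chung} that the $d$-dimensional cube has pebbling number $2^d$
rests on the discovery that, in cubes, fewer pebbles suffice when they are
spread out.

\medskip\noindent
\textbf{Definition} (Chung~\cite{Chung}): A graph $G$ has the
\emph{$2$-pebbling property} if every distribution $D$ with
$|D|+q(D)>2\pi(G)$ is $2$-fold solvable.

\medskip
This property has become the standard hypothesis in results on pebbling
numbers of Cartesian products. A graph without it is called a \emph{Lemke
graph}, after the discoverer of the first example. Our subject is the
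following conjecture, which is also recorded in the survey~\cite{Survey}.

\begin{conjecture}[Pachter, Snevily, and Voxman~\cite{PSV}]\label{conj}
Every bipartite graph has the $2$-pebbling property.
\end{conjecture}

Our main result, Theorem~\ref{main}, refutes Conjecture~\ref{conj} in every
diameter $d\ge3$. These are all the diameters in which Lemke graphs exist.
The counterexamples are even cycles in which three consecutive vertices have
been replaced by independent sets.

The approach is related to the work of Herscovici, Hester, and
Hurlbert~\cite{HHH} on $t$-pebbling. They observed that a cheap solution
leaves enough pebbles for further solutions, and that a distribution with no
cheap solution is so constrained that it can be handled by counting its empty
vertices. By the first observation, our distributions are ones
in which every solution is expensive. We use a similar count to find the pebbling
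numbers of our graphs in diameter three. In larger diameter we replace the
count by a weight argument.

In Section~\ref{ext} we measure the failure. Our distributions have
$|D|+q(D)=(17/8-o(1))\pi(G)$ and are not $2$-fold solvable, so the conjecture
cannot be rescued by a lower-order error term. We know of no earlier graphs,
bipartite or not, that miss the property by a fixed fraction of an unbounded
pebbling number. We then show that counterexamples can have connectivity
exponential in the diameter.

\section{Bipartite Lemke Graphs}\label{lemke}

Section~\ref{prior} collects the earlier results that we need.
Section~\ref{construction} gives the construction, states the main theorem,
and shows that two pebbles cannot reach the root. What then remains is an
upper bound on the pebbling number. We prove it for diameter three in
Section~\ref{three}. We develop a weight bound in Section~\ref{weights} and
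apply it to all larger diameters in Section~\ref{larger}.

\subsection{Cycles and Known Lemke Graphs}\label{prior}

We quote two results from the paper in which the conjecture was made.

\begin{theorem}[Pachter \emph{et~al.}~\cite{PSV}]\label{diam2}
Every graph of diameter at most two has the $2$-pebbling property.
\end{theorem}

\begin{theorem}[Pachter \emph{et~al.}~\cite{PSV}]\label{cycles}
For $k\ge2$ we have $\pi(C_{2k})=2^k$ and
$\pi(C_{2k+1})=2\lfloor 2^{k+1}/3\rfloor+1$.
\end{theorem}

Lemke's graph, which appears in~\cite{Chung}, has eight vertices and contains
triangles. Snevily and Foster~\cite{SF} proposed an infinite family of
relatives. Wang~\cite{Wang} proved that a modification of this family
consists of Lemke graphs, and Gao and Yin~\cite{GY} later treated the
original family. Cusack and Bekmetjev~\cite{CB} produced further Lemke graphs
by duplicating vertices of known ones, and small Lemke graphs have been
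enumerated by computer~\cite{CGBP}. We are not aware that a bipartite example
has been reported.

The following principle drives the induction in~\cite{HHH}.

\begin{fact}[Herscovici \emph{et~al.}~\cite{HHH}]\label{cheap}
If $D$ has a solution for $\br$ of cost at most $|D|-\pi(G)$, then two
pebbles can be moved to $\br$.
\end{fact}

Indeed, after that solution is carried out and its pebble is set aside, at
least $\pi(G)$ pebbles remain. So in a distribution that violates the
$2$-pebbling property, every solution costs more than $\pi(G)-q(D)+1$. The
single pebbles must be useful enough to keep $\pi(G)$ small, but not so
useful that they make a solution cheap.

\subsection{The Cost of Two Pebbles}\label{construction}

\textbf{Definition}: A \emph{blow-up} of $C_{2d}$ is a graph whose vertices
are partitioned into nonempty \emph{classes} $V_i$, indexed modulo $2d$, in
which two vertices are adjacent exactly when their classes are consecutive.

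\medskip
For $d\ge2$, such a graph is bipartite and $2$-connected, and has diameter
$d$. A pair on one class can send a pebble to whichever vertex we like in
either neighboring class.

\medskip\noindent
\textbf{Definition}: Let $d\ge3$ and $N=2^{d-2}$. Put $a=1$ if $d=3$ and
$a=\lfloor N/3\rfloor$ if $d\ge4$, and put $b=N+a$. For $c\ge b$, let
$G_{d,c}$ be the blow-up of $C_{2d}$ in which the classes
\[ A=V_{-1},\qquad U=V_0,\qquad B=V_1 \]
have sizes $a$, $c$, and $b$ respectively, and every other class is a single
vertex. We write $w$ for the vertex of $V_d$.

\begin{theorem}\label{main}
For all $d\ge3$ and $c\ge b$ we have $\pi(G_{d,c})=2^d+c-1$. Moreover, there
is a distribution $D$ on $G_{d,c}$ with
\[ |D|+q(D)=2\pi(G_{d,c})+2a \]
from which two pebbles cannot be moved to $w$. In particular, $G_{d,c}$ is a
bipartite Lemke graph of diameter $d$.
\end{theorem}

For example, $G_{3,3}$ consists of a copy of $K_{3,3}$ with parts $U$ and
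$B$, together with a path $v,x,w,y$, where $v$ is joined to all of $U$ and
$y$ to all of $B$. Its pebbling number is $10$. Put nine pebbles on one
vertex of $U$, and one pebble on $v$ and on each of the other five vertices
of $U\cup B$. These $15$ pebbles occupy $7$ vertices, yet two of them cannot
reach $w$.

The obstruction in this smallest case is Lemke's. His graph is obtained from
$G_{3,3}$ by shrinking $U$ to one vertex and joining $v$ to all of $B$. Those
three edges, which create the triangles, keep the pebbling number low. We do
without them by enlarging $U$, which is the duplication operation
of~\cite{CB}.

We first determine what it takes to reach $w$. For $\gamma,y\ge0$ let
$\phi_\gamma(y)=\max\{y,\,2y-\gamma\}$. Note that
$\phi_\gamma(y+h)\ge\phi_\gamma(y)+h$ for $h\ge0$.

\begin{lemma}\label{cost}
Let $D$ be a distribution on $G_{d,c}$ with no pebbles outside
$A\cup U\cup B$ and at most one pebble on each vertex of $A\cup B$. Let
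$k\in\{1,2\}$. If $k$ pebbles can be moved to $w$, then there are nonnegative
integers $k_A,k_B$ with $k_A+k_B=k$ and
\[ p(U)\ge\phi_{D(A)}(Nk_A)+\phi_{D(B)}(Nk_B). \]
\end{lemma}
\textbf{Proof}: Stop the moves as soon as $w$ holds $k$ pebbles, so that no
move leaves $w$. Let $k_B$ be the number of moves from $V_{d-1}$ to $w$, and
let $k_A=k-k_B$. If ${\sf in}(v)$ moves enter a vertex $v$ and ${\sf out}(v)$
moves leave it, then
\begin{equation}\label{balance}
2\,{\sf out}(v)\le D(v)+{\sf in}(v),\qquad\text{and hence}\qquad
{\sf out}(v)\le\lfloor D(v)/2\rfloor+{\sf in}(v).
\end{equation}

Let $x$ and $x'$ count the moves from $U$ to $B$ and from $B$ to $U$. Let $y$
and $y'$ count those from $B$ to $V_2$ and from $V_2$ to $B$. For
$2\le j\le d-1$, give each pebble on $V_j$ the weight $2^{j-2}$. The total
weight starts at zero and is not increased by moves among these classes. It
rises by $1$ with each move from $B$ to $V_2$, falls by $2$ with each move
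from $V_2$ to $B$, and falls by $N$ with each move from $V_{d-1}$ to $w$.
Therefore $y\ge Nk_B+2y'$. Summing each inequality in~(\ref{balance}) over
$B$ now gives
\[ x+y'\ \ge\ \phi_{D(B)}(y+x')\ \ge\ \phi_{D(B)}(Nk_B)+2y'+x'. \]
Thus the net number $x-x'$ of moves from $U$ to $B$ is at least
$\phi_{D(B)}(Nk_B)$. In the same way, the net number of moves from $U$ to $A$
is at least $\phi_{D(A)}(Nk_A)$. By the second inequality in~(\ref{balance}),
summed over $U$, these two net numbers add up to at most $p(U)$.~\Bx

\begin{proposition}\label{lower}
We have $\pi(G_{d,c})\ge 2^d+c-1$. There is a distribution $D$ with
$|D|+q(D)=2(2^d+c-1)+2a$ from which two pebbles cannot be moved to $w$.
\end{proposition}
\textbf{Proof}: Put one pebble on every vertex of $U$, and add $2N-1$ pairs
to one of them. This uses $2^d+c-2$ pebbles. Since $\phi_0(N)=2N$,
Lemma~\ref{cost} shows that $w$ is not reachable.

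For $D$, put one pebble on every vertex of $A\cup U\cup B$, and add $3N-a-1$
pairs to one vertex of $U$. As $a\le N$ and $b=N+a$, the three possible
bounds in Lemma~\ref{cost} for $k=2$ are
\[ \phi_b(2N)=3N-a,\qquad \phi_a(N)+\phi_b(N)=3N-a,\qquad \phi_a(2N)=4N-a. \]
Each exceeds $p(U)$, so two pebbles cannot reach $w$. Finally,
\[ |D|+q(D)=2(a+b+c)+2(3N-a-1)=2(4N+c-1)+2a, \]
and $4N=2^d$.~\Bx

\medskip
It remains to prove that $\pi(G_{d,c})\le 2^d+c-1$. Once this is known,
Fact~\ref{cheap} shows that every solution of the above $D$ for $w$ costs at
least $3N$. Sliding $N$ pebbles through $B$ achieves this cost, which is $2a$
more than $\pi(G_{d,c})-q(D)+1$.

\subsection{Graphs of Diameter 3}\label{three}

The graph $G_{3,c}$ has $c+7=2^3+c-1$ vertices, so for $d=3$ the required
bound is a case of the next theorem.

\begin{theorem}\label{hexagon}
If $G$ is a blow-up of $C_6$ in which some two consecutive classes have at
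least three vertices each, then $\pi(G)=n$.
\end{theorem}

Given a root $\br$, label the classes $W_{-2},W_{-1},W_0,W_1,W_2,W_3$ in
cyclic order with $\br\in W_0$, and write $p_i=p(W_i)$. We call a class
\emph{vacant} if it holds no pebbles. We begin with the constraints imposed
by the absence of short solutions.

\begin{lemma}\label{constraints}
Suppose that $\br$ is not reachable from $D$, and let $i\in\{1,-1\}$.
\begin{enumerate}
\item[(a)] We have $p_i=0$ and $p_0+p_{2i}\le1$.
\item[(b)] If $p_0+p_{2i}=1$, then $W_i$ is vacant. If also $p_3\ge1$, then
$W_{2i}$ has no odd vertex.
\item[(c)] If $p_3\ge2$, then $p_3\le3$, $p_0=p_{2i}=0$, the class $W_i$ is
vacant, and at most $3-p_3$ vertices of $W_{2i}$ are occupied.
\end{enumerate}
\end{lemma}
\textbf{Proof}: A pair on $W_i$ reaches $\br$, and two pairs on
$W_0\cup W_{2i}$ produce a pair on $W_i$. This proves (a), which then also
holds after any sequence of moves. One pair on $W_0\cup W_{2i}$ would slide a
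pebble to $\br$ through any occupied vertex of $W_i$, which gives the first
claim of (b). A new pair on $W_{2i}$ can be made from two pairs on $W_3$, or
from one pair on $W_3$ and one odd vertex of $W_{2i}$. The remaining claims
follow by making such pairs and applying what we have just proved.~\Bx

\medskip\noindent
\textbf{Proof of Theorem~\ref{hexagon}}: Suppose that $\br$ is not reachable
from $D$. Let $z$ be the number of empty vertices, including $\br$, and let
$e$ be the sum of $D(v)-1$ over the occupied vertices $v$. Then $|D|=n+e-z$,
so we must show that $e<z$. Note that $e$ is at most twice the number of
pairs.

If there are no pairs then $e=0<z$. Otherwise there are two internally
disjoint paths to $\br$ from a vertex with a pair. Each has an empty interior
vertex, so $z\ge3$. We may therefore assume that $e\ge3$, and so that there
are at least two pairs. Let $M=W_{-2}\cup W_{-1}\cup W_1\cup W_2$. This set
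contains at least one of any two consecutive classes, so $|M|\ge6$.

Suppose first that $p_3\ge2$. By Lemma~\ref{constraints}(c), all pairs lie on
$W_3$, and
\[ z\ \ge\ 1+|M|-2(3-p_3)\ \ge\ 2p_3+1\ >\ e. \]

Suppose next that $p_3=1$. If $p_0=1$, then parts (a) and (b) of the lemma
show that $M$ holds no pebbles, and $z\ge7>4\ge e$. So let $p_0=0$ and, by
symmetry, $p_2=1$. By (b), $W_1$ is vacant and $W_2$ holds exactly two
pebbles, both on one vertex. If $p_{-2}=1$, the same is true of $W_{-1}$ and
$W_{-2}$, so $z\ge5$ and $e\le 1+1+2$. If $p_{-2}=0$, then $e\ge3$ forces
$e=3$, with three pebbles on a vertex of $W_3$. A move from $W_2$ to that
vertex creates a second pair on $W_3$. By (c), $W_{-1}$ is vacant and
$W_{-2}$ has at most one occupied vertex. Again $z\ge5>e$.

Finally, suppose that $p_3=0$. Then $p_2=p_{-2}=1$ and $p_0=0$, so $W_1$ and
$W_{-1}$ are vacant. As $e\ge3$, one of the two pairs lies on a vertex with
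three pebbles. If $W_3$ were not vacant, the other pair could slide a fourth
pebble to that vertex, contrary to (a). Hence $W_{-1}$, $W_1$, and $W_3$ are
all vacant. One of them has at least three vertices, so $z\ge6>4\ge e$.~\Bx

\subsection{A Weight Bound}\label{weights}

Weighting a pebble by a power of two according to its distance from the root
is a standard device; see~\cite{HHH} and Hurlbert's Weight Function
Lemma~\cite{WFL}. In a blow-up, a class may have more odd vertices than any
solution can use. We leave their odd pebbles out of the count. In exchange,
pebbles slide through such a class without loss, so all weights beyond it
double.

In this section $G$ is any blow-up of $C_{2d}$, and $\br$ is not reachable
from $D$. A \emph{direction} is one of the two listings
$W_0,W_1,\ldots,W_{2d-1}$ of the classes in cyclic order with $\br\in W_0$.

\begin{lemma}\label{weight}
For each direction one can designate some of $W_1,\ldots,W_{2d-1}$ as
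\emph{crowded}, each having at least two odd vertices, so that
\begin{equation}\label{forward}
\sum_{j=1}^{2d-1}\omega_j\,D^*(W_j)<2^d .
\end{equation}
Here $D^*(W_j)$ is $2p(W_j)$ if $W_j$ is crowded and $D(W_j)$ otherwise, and
$\omega_j=2^{d-j+g_j}$, where $g_j$ is the number of crowded classes among
$W_1,\ldots,W_{j-1}$.
\end{lemma}
\textbf{Proof}: We define positive integers
$\delta_0,\ldots,\delta_{2d-1}$ so that the following holds for
$0\le j\le 2d-2$.
\begin{quote}
$(P_j)$ The root is reachable from every distribution that agrees with $D$ on
$W_1,\ldots,W_j$ and has at least $\delta_j$ pairs on $W_{j+1}$.
\end{quote}
Take $\delta_0=1$. Let $1\le j\le 2d-1$ and assume $(P_{j-1})$. Applying it
to $D$ shows that $f=\delta_{j-1}-p(W_j)$ is at least $1$. Put
$\mu=\min\{f,o(W_j)\}$ and $\delta_j=2f-\mu$. From $\delta_j$ pairs on
$W_{j+1}$ we can send one pebble to each of $\mu$ odd vertices of $W_j$, and
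then $2(f-\mu)$ pebbles to a single vertex of $W_j$. This creates $f$ new
pairs on $W_j$, so $(P_j)$ holds if $j\le 2d-2$.

Declare $W_j$ crowded when $o(W_j)>f$. In that case
$\delta_j=\delta_{j-1}-D^*(W_j)/2$ and $\omega_{j+1}=\omega_j$. Otherwise
$\delta_j=2\delta_{j-1}-D^*(W_j)$ and $\omega_{j+1}=\omega_j/2$. Either way,
\[ \omega_jD^*(W_j)=2\omega_j\delta_{j-1}-2\omega_{j+1}\delta_j. \]
The sum in~(\ref{forward}) therefore telescopes to
$2^d-2\omega_{2d}\delta_{2d-1}$, which is less than $2^d$.~\Bx

\medskip
Which classes are crowded depends on the direction, but a class with one
vertex never is. In the opposite direction $W_j$ has position $2d-j$, so its
weight there is at least $2^{j-d}$. Lemma~\ref{weight} for that direction
thus gives
\begin{equation}\label{backward}
\sum_{j=1}^{2d-1}2^{j-d}\,D^\circ(W_j)<2^d,
\end{equation}
where $D^\circ(W_j)$ is $D(W_j)$ if $|W_j|=1$ and $2p(W_j)$ otherwise. The
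next two lemmas combine the two directions.

\begin{lemma}\label{uncrowded}
If in neither direction is any of $W_1,\ldots,W_{d-1}$ crowded, then
$|D|-D(W_0)\le 2^d-2+|W_d|$.
\end{lemma}
\textbf{Proof}: In each direction, (\ref{forward}) shows that the even number
$2\sum_{j=1}^{d-1}D(W_j)+2p(W_d)$ is at most $2^d-2$. The average of these
two numbers is $|D|-D(W_0)-o(W_d)$.~\Bx

\begin{lemma}\label{crowded}
Fix a direction, and suppose it has $g$ crowded classes. Suppose that for
some $h$ we have $\omega_j\ge2$ for $1\le j\le h$ and $|W_j|=1$ for
$h<j\le 2d-1$. Then
\[ \sum_{j=1}^{2d-1}D^*(W_j)<2^{d-1}+2^{d-1-g}. \]
\end{lemma}
\textbf{Proof}: Add $1/2$ times~(\ref{forward}) to $2^{-g-1}$
times~(\ref{backward}). For $j\le h$, the first inequality alone contributes
at least $D^*(W_j)$. For $j>h$ we have $g_j=g$ and
$D^*(W_j)=D^\circ(W_j)$, and the coefficient of this quantity is
$\frac12\left(2^{d-j+g}+2^{j-d-g}\right)\ge1$.~\Bx

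\subsection{Graphs of Larger Diameter}\label{larger}

Now let $G=G_{d,c}$ with $d\ge4$, and put $F=A\cup U\cup B$. Since $N\ge4$
and $3a\le N-1$, we have
\begin{equation}\label{numbers}
b=\left\lfloor\frac{2^d}{3}\right\rfloor,\qquad 3b\le 4N-1,\qquad
b\le\frac{3N}{2}-1,\qquad a+b\le\frac{7N}{4}-1 .
\end{equation}
We also use $a\le N-1$ and $a\le b\le c$. We treat roots outside and inside
$F$ separately.

\begin{lemma}\label{outside}
If $\br\notin F$ is not reachable from $D$, then $|D|\le 4N+c-2$.
\end{lemma}
\textbf{Proof}: Here $D(W_0)=0$. If Lemma~\ref{uncrowded} applies we are
done, because $|W_d|\le c$. Otherwise choose a direction in which one of
$W_1,\ldots,W_{d-1}$ is crowded. Then $\omega_j\ge2$ for all $j\le d$. The
classes of $F$ are $W_{h-2}$, $W_{h-1}=U$, and $W_h$ for some $h$. Only these
can be crowded, so $h\le d+1$.

Suppose that $h\le d$, or that $h=d+1$ and $U$ is crowded. In the latter case
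$W_{d-1}$ and $W_d$ are both crowded, so $\omega_{d+1}=2$. Thus
Lemma~\ref{crowded} applies in both cases, and the right side of its bound is
an integer because $g\le3\le d-1$. Adding back at most one pebble for each
vertex of a crowded class, we obtain
\[
|D|\le
\begin{cases}
3N-1+c & \text{if } g=1,\\
5N/2-1+c+b & \text{if } g=2,\\
9N/4-1+c+b+a & \text{if } g=3.
\end{cases}
\]
By~(\ref{numbers}), each of these is at most $4N+c-2$.

In the remaining case $h=d+1$, the class $W_{d-1}$ is crowded, and $U=W_d$ is
not. Then $\omega_{d+1}=1$. Add $1/2$ times~(\ref{forward}) to $1/4$
times~(\ref{backward}). Each $W_j$ with $j\le d$ contributes at least
$D^*(W_j)$, the class $W_{d+1}$ contributes at least $2p(W_{d+1})$, and each
$W_j$ with $j\ge d+2$ contributes at least $D(W_j)$. Hence
$|D|-o(A)-o(B)<3N$, and $|D|\le 3N-1+a+b\le 4N+c-2$.~\Bx

\begin{lemma}\label{inside}
If $\br\in F$ is not reachable from $D$, then $|D|\le 4N+c-2$.
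\end{lemma}
\textbf{Proof}: Assume first that there is no pair on $F$. Let $Q$ be a
longest path in $F$ that contains $\br$, meets each class at most once, and
has all its vertices other than $\br$ occupied. Let $\lambda\in\{1,2,3\}$ be
its number of vertices, and let $K=V(G)\setminus F$. Extend $Q$ to a cycle
that meets every class once. Contracting $Q$ turns this cycle into
$C_{2d+1-\lambda}$. A pebble that arrives anywhere on $Q$ can slide to $\br$,
so
\[ D(K)\le\pi(C_{2d+1-\lambda})-1 . \]
We evaluate this bound by Theorem~\ref{cycles} and use~(\ref{numbers}).

If $\lambda=3$, then
\begin{equation}\label{l3}
|D|=D(K)+D(F)\le(2N-1)+(a+b+c-1)\le 4N+c-2 .
\end{equation}
If $\lambda=2$, then $Q$ meets $U$ and one of $A$ and $B$, and the other of
these is vacant. Hence
\begin{equation}\label{l2}
|D|=D(K)+D(F)\le 2b+(b+c-1)\le 4N+c-2 .
\end{equation}
If $\lambda=1$ and $\br\in U$, then $A$ and $B$ are vacant, and
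$|D|\le(4N-1)+(c-1)$. If $\lambda=1$ and $\br\in A\cup B$, then $U$ is
vacant. Take the direction with $W_1=U$ and apply Lemma~\ref{crowded} with
$h=2$. Only $W_2$ can be crowded. If it is not, then $|D|\le(4N-1)+(b-1)$. If
it is, then $|D|\le(3N-1)+(a+b-1)$. Both bounds are at most $4N+c-2$.

Now assume that there is a pair on $F$. Let $X=B$ if $\br\in U$, and let
$X=U$ otherwise. No neighbor of $\br$ holds a pair, so every vertex of $F$
with a pair is adjacent to all of $X$, as is $\br$. It follows that $X$ is
vacant and that $F$ holds exactly one pair. Use that pair to move a pebble to
$X$. The new distribution $D'$ has $|D|-1$ pebbles and no pair on $F$, it
does not reach $\br$, and it has $\lambda\ge2$. The estimates for the number
of pebbles on $F$ in~(\ref{l3}) and~(\ref{l2}) allow $|X|\ge2$ pebbles on
$X$, whereas $D'(X)=1$. Therefore $|D'|\le 4N+c-3$, as required.~\Bx

\medskip\noindent
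\textbf{Proof of Theorem~\ref{main}}: The bound $\pi(G_{d,c})\le2^d+c-1$
follows from Theorem~\ref{hexagon} when $d=3$, and from Lemmas~\ref{outside}
and~\ref{inside} when $d\ge4$. Proposition~\ref{lower} supplies the reverse
inequality and the distribution. Since $a\ge1$, that distribution violates
the $2$-pebbling property.~\Bx

\medskip
Together with Theorem~\ref{diam2}, this settles the conjecture in each
diameter.

\begin{corollary}
There is a bipartite Lemke graph of diameter $d$ if and only if $d\ge3$, and
in that case there are infinitely many.~\Bx
\end{corollary}

\section{Extensions}\label{ext}

One might try to save Conjecture~\ref{conj} by asking for more pebbles or for
more connectivity. Section~\ref{size} considers the first possibility and
Section~\ref{conn} the second.

\subsection{The Size of the Failure}\label{size}

Wang~\cite{Wang} considered the \emph{odd $2$-pebbling property}, a weaker
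condition in which $q(D)$ is replaced by the number of odd vertices. Every
occupied vertex of the distribution in Proposition~\ref{lower} is odd, so the
graphs $G_{d,c}$ lack this property too. To discuss larger relaxations we
make a definition.

\medskip\noindent
\textbf{Definition}: The \emph{defect} $\df(G)$ is the maximum of
$|D|+q(D)-2\pi(G)$ over all distributions $D$ that are not $2$-fold solvable.

\medskip
Thus the Lemke graphs are the graphs of positive defect.

\begin{theorem}\label{defect}
Every graph satisfies $\df(G)<n\le\pi(G)$. For $d\ge4$, the bipartite graph
$G=G_{d,b}$ satisfies
\[ \df(G)\ge\frac{\pi(G)-9}{8}, \]
and $\df(G)\ge(2/9-o(1))\,n$ as $d\to\infty$.
\end{theorem}
\textbf{Proof}: A distribution that is not $2$-fold solvable has
$|D|<2\pi(G)$ and $q(D)\le n$, which gives the first claim. For $G=G_{d,b}$,
Theorem~\ref{main} gives $\df(G)\ge2a$ and $\pi(G)=5N+a-1$. Since
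$3a\ge N-2$, we have $16a\ge5N+a-10=\pi(G)-9$. Finally,
$n=a+2b+2d-3=(3+o(1))N$ and $2a=(2/3-o(1))N$.~\Bx

\medskip
So the largest possible defect is linear in the pebbling number, and also in
the number of vertices, and bipartite graphs attain this order. We have not
determined the best constant.

\begin{question}
What is the least $\rho$ such that, in every bipartite graph $G$, every
distribution with $|D|+q(D)>\rho\,\pi(G)$ is $2$-fold solvable? Is the answer
the same for all graphs?
\end{question}

By Theorem~\ref{defect}, both answers lie between $17/8$ and $3$.

\subsection{Highly Connected Graphs}\label{conn}

Czygrinow, Hurlbert, Kierstead, and Trotter~\cite{CHKT} proved that a graph
of diameter $d$ and connectivity at least $2^{2d+3}$ has $\pi(G)=n$, and that
connectivity $\Omega(2^d/d)$ is necessary for this conclusion.
Hurlbert~\cite{Survey} asked whether connectivity that is large in terms of
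the diameter also forces the $2$-pebbling property. We show that
$\Omega(2^d/d)$ is necessary here as well, even for bipartite graphs.

\begin{lemma}\label{twin}
Let $G$ have at least two vertices, and form $G'$ by adding a vertex $v'$
with the same neighbors as some vertex $v$. Then $\pi(G')\le\pi(G)+2$.
\end{lemma}
\textbf{Proof}: Let $D$ have at least $\pi(G)+2$ pebbles. By symmetry we may
assume that $\br\ne v'$.

Suppose that $\br=v$. If $D(v')\ge4$, then $v$ is reachable through a common
neighbor. If $D(v')=3$, make one move out of $v'$, and if $D(v')\le2$, make
none. In these two cases at least $\pi(G)$ pebbles now lie on $G$.

Suppose that $\br\ne v$. Transfer the pairs of $v'$ to $v$ and delete $v'$,
losing at most one pebble. The resulting distribution has a solution in $G$.
We can imitate it in $G'$ by letting $v'$ make the moves out of $v$ for as
long as $v'$ has a pair.~\Bx

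\begin{theorem}
Let $d\ge9$ and $k=\lfloor 2^d/(48d)\rfloor$. There is a $2k$-connected
bipartite Lemke graph of diameter $d$.
\end{theorem}
\textbf{Proof}: Note that $k=\lfloor a/(4d)\rfloor\ge1$. Form $G'$ from
$G=G_{d,b}$ by enlarging each of the $2d-3$ classes outside $A\cup U\cup B$
to size $k$. Then $G'$ is a blow-up of $C_{2d}$ in which every class has at
least $k$ vertices. Deleting fewer than $2k$ vertices destroys at most one
class, so $G'$ is $2k$-connected.

We added fewer than $2dk\le a/2$ vertices, so Lemma~\ref{twin} gives
$\pi(G')<\pi(G)+a$. Regard the distribution $D$ of Theorem~\ref{main} as a
distribution on $G'$. Merging each enlarged class into one vertex turns any
sequence of moves in $G'$ into a sequence of moves in $G$, so two pebbles
still cannot reach $w$. But $|D|+q(D)=2\pi(G)+2a>2\pi(G')$.~\Bx

\end{document}
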